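\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}

\title{Reconstructing random graphs from distance queries\\ near the diameter thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of adaptive distance queries needed to reconstruct $G(n,p)$. For constant diameter, Krivelevich and Zhukovskii found its order of magnitude when $p$ is polynomially far from the points $n^{-k/(k+1)}$, and asked for the right power of $n$ near these points. We find the order of magnitude outside windows of polylogarithmic width, and we determine the answer up to a polylogarithmic factor inside them. This gives the power of $n$ for every $p\geq n^{-1+\varepsilon}$. Near the thresholds the answer is not determined by the diameter, and it can be polynomially larger than the smallest set of queries that reconstructs the graph. Our upper bound holds for all $np\geq\ln^2n$, so it also covers growing diameter.
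\end{abstract}

\section{Introduction}

Recovering a hidden network from measured distances is a problem that comes from phylogenetics and from network discovery~\cite{BEE}. In the worst case every pair of vertices has to be examined, so it is natural to ask what happens for typical graphs.

A set of pairs of vertices \emph{reconstructs} a graph $G$ on $[n]$ if no other graph on $[n]$ has the same distances on these pairs. An adaptive algorithm queries pairs one by one and is told their distances. It succeeds if the queried pairs reconstruct the input. For $G_n\sim G(n,p)$, let $Q=Q(n,p)$ be the least $q$ such that some algorithm succeeds within $q$ queries with probability at least $1/2$. By averaging, we may take algorithms to be deterministic, and we assume that they never repeat a query. We also write $\mathrm{cert}(G)$ for the least size of a set that reconstructs $G$. This is the cost for an algorithm tailored to $G$, called the query complexity of $G$ in~\cite{KZ}.

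Throughout the paper,
\[
D:=np,\qquad \lambda=\lambda_k:=n^kp^{k+1}=D^{k+1}/n .
\]
Two fixed vertices are at distance more than $k+1$ with probability about $e^{-\lambda}$, and the diameter falls from $k+2$ to $k+1$ at $\lambda\approx2\ln n$. We write whp for ``with probability tending to~$1$''.

\paragraph{Related work.}
Krivelevich and Zhukovskii~\cite{KZ} proved that, for fixed $k\geq1$,
\begin{equation}\label{eq:KZ}
\lambda D\geq 2\ln n+\omega(1)\quad\Longrightarrow\quad \mathrm{cert}(G_n)=\Omega(n^2/D^k)\ \text{ whp},
\end{equation}
and gave an algorithm that matches this bound when $n^{-1+\varepsilon}<p<n^{-k/(k+1)-\varepsilon}$. They noted that whp all pairs are needed if $\lambda_1\geq3\ln n$. They also showed that $3n^2D^{-k}e^{\lambda}\ln n$ non-adaptive queries suffice whp for $p>n^{-1+\varepsilon}$. Their bounds on the adaptive problem are polynomially far apart when $\lambda=\Theta(\ln n)$. They asked for the right power of $n$ there, in particular for $\frac{1-o(1)}{k+1}\ln n<\lambda<2\ln n+O(1)$, and whether their adaptive upper bound extends to growing diameter.

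Bastide~\cite{Bas} showed that $O(nD^2\ln n)$ queries suffice in expectation for $2000\ln n\leq D\leq n^{1/2-\varepsilon}$. His algorithm is the one that Mathieu and Zhou~\cite{MZ} used for random regular graphs. For arbitrary graphs of bounded degree, the bound $\tilde O(n^{3/2})$ of Kannan, Mathieu and Zhou~\cite{KMZ} was recently improved to $n^{4/3+o(1)}$ by Buraczewski and Gawrychowski~\cite{BG}.

\paragraph{Our contribution.}
Since $\lambda_{k+1}=D\lambda_k$, the ranges in our main result cover all $p\geq n^{-1+\varepsilon}$.

\begin{theorem}\label{th:main}
Fix an integer $k\geq1$ and $\varepsilon>0$, and let $(1+\varepsilon)\frac{\ln D}{D}\leq\lambda\leq(1+\varepsilon)\ln D$.
\begin{itemize}
\item[(i)] If $\lambda\leq(\ln n)^{-\varepsilon}$ or $\lambda=\Theta(1)$, then
\[
Q=\Theta\left(\frac{n^2}{D^k}\cdot\frac{\ln n}{\ln(2+1/\lambda)}\right).
\]
\item[(ii)] For all $\lambda\leq1$, this formula holds up to a factor $O(\ln\ln n)$.
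\item[(iii)] If $\lambda\geq1$, then $\Omega(\lambda^{-2k-2}F)\leq Q\leq O(F\ln n)$, where $F=n^2D^{-k}\min\{e^\lambda,D\}$.
\end{itemize}
Moreover, $Q=\Theta(n^2)$ whenever $\lambda_1\geq(1+\varepsilon)\ln D$.
\end{theorem}

Thus the order of $Q$ is now known unless, for some $k$,
\begin{equation}\label{eq:window}
(\ln n)^{-\varepsilon}<\lambda_k<(1+\varepsilon)\ln D,
\end{equation}
and the power of $n$ is known everywhere. For $\lambda=c\ln n$ with constant $c>0$ we get
\[
Q=n^{\frac{k+2}{k+1}+\min\{c,\frac1{k+1}\}+o(1)} .
\]
By the non-adaptive upper bound of~\cite{KZ}, used for $k$ and $k-1$, non-adaptive algorithms have the same exponent. For $\frac1{k+1}<c<2$ we get $Q=\Theta(n^2/D^{k-1})$. This is the value associated with diameter $k+1$, although the diameter is still $k+2$.

Theorem~\ref{th:main} rests on three bounds. In the first, $k$ may grow with $n$.

\begin{theorem}\label{th:up}
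There is an absolute constant $C$ with the following property. If $D\geq\ln^2n$ and the integer $k\geq1$ satisfies $1/D\leq\lambda\leq\ln D$, then some algorithm whp reconstructs $G_n$ within
\[
C\,\frac{n^2}{D^k}\cdot\frac{e^{\lambda}\ln n}{\ln(2+1/\lambda)}
\]
queries.
\end{theorem}

For $\lambda\leq D^{-\varepsilon}$ this is $O(kn^2/D^k)$, which extends the upper bound of~\cite{KZ} to growing diameter at the price of a factor $k$. For $\ln^2n\leq D\leq\sqrt n$, take $k$ with $1/D<\lambda\leq1$. We then improve the bound of~\cite{Bas} by a factor between $\Omega(\ln D)$ and $O(D)$, depending on $\lambda$.

\begin{theorem}\label{th:below}
Fix $k\geq1$. If $\frac{3\ln n}{D}\leq\lambda\leq1$, then
$\displaystyle Q=\Omega\left(\frac{n^2}{D^k}\cdot\frac{\ln n}{\ln(\lambda^{-1}\ln n)}\right)$.
\end{theorem}

\begin{theorem}\label{th:above}
For every $k\geq1$ there is $c>0$ such that, if $n$ is large, $1\leq\lambda\leq3\ln n$ and $1/\lambda\leq\eta\leq1$, then
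\[
Q\geq c\,\eta^{2k+2}\,\frac{n^2}{D^k}\,\min\{e^{(1-\eta)\lambda},D\}.
\]
\end{theorem}

The question of~\cite{KZ} can also be read as a question about $\mathrm{cert}(G_n)$. The answer is then different, which shows that Theorem~\ref{th:above} cannot be proved by bounding $\mathrm{cert}(G_n)$.

\begin{theorem}\label{th:cert}
Fix $k\geq1$ and $0<c\leq3$, and let $\lambda=(c+o(1))\ln n\leq 3\ln n$. Then whp $\mathrm{cert}(G_n)=\Theta(nD)$ if $c<\frac k{k+1}$, and $\mathrm{cert}(G_n)=\Theta(n^2/D^{k-1})$ if $c>\frac k{k+1}$.
\end{theorem}

\paragraph{Proofs outline.}
The algorithm in Theorem~\ref{th:up} combines two known ideas. As in~\cite{MZ}, distances to random landmarks exclude most non-edges, and the surviving pairs are queried directly. As in~\cite{KZ}, a vertex is set aside once it has enough landmarks within distance $k$. The analysis counts witnesses of non-adjacency, as in~\cite{Bas}.

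For Theorem~\ref{th:below} we disclose all edges except a small random fraction. The algorithm does not know which edges are hidden, so few of its queries involve two of them. The other queries are group tests from a family of almost disjoint sets. We give each candidate edge a weight that is a supermartingale. These weights stay evenly spread over every untested set, and an entropy count shows that they capture almost all that has been learned. Along the way we disclose a candidate once enough evidence for it has accumulated. Devices of this kind are known, see for example~\cite{SVX}.

For Theorem~\ref{th:above} we start from the observation in~\cite{KZ} that adding any non-edge must change some answer. A query with answer $k+2$ accounts for about $D^k$ non-edges, and any other query for $O(D^{k-1})$. A switching argument shows that a query about unexplored pairs has answer $k+2$ with probability at most about $e^{-\lambda}$. Expansion then shows that queries about partly explored pairs cannot set off a cascade of cheap progress.

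\paragraph{Structure of the paper.}
Section~\ref{sc:pre} collects the properties of $G_n$ that we need. Theorems~\ref{th:up}, \ref{th:below} and~\ref{th:above} are proved in Sections~\ref{sc:up}, \ref{sc:below} and~\ref{sc:above}. Theorems~\ref{th:main} and~\ref{th:cert} are derived in Section~\ref{sc:main}. Section~\ref{sc:open} discusses what remains open.

\section{Properties of random graphs}\label{sc:pre}

Let $\Gamma_i(v)$ and $N_i(v)$ be the sphere and the ball of radius $i$ around $v$. Put $N_i(X)=\bigcup_{v\in X}N_i(v)$ and
\[
W(u,v)=\{x:\ d(u,x)=k,\ d(v,x)\geq k+2\}.
\]

\begin{claim}\label{cl:balls}
Let $D\geq\ln^2n$, $k\geq1$, $\lambda\leq D^{1/10}$ and $\gamma=D^{-1/4}$. With probability $1-O(n^{-10})$ the following hold, with absolute implicit constants.
\begin{itemize}
\item[(a)] $|\Gamma_i(v)|$ and $|N_i(v)|$ equal $(1+O(\gamma))D^i$ for all $v$ and all $i\leq k$.
\item[(b)] $|W(u,v)|\geq\bigl(1-O\bigl(\gamma+\gamma\lambda+\sqrt{e^\lambda D^{-k}\ln n}\bigr)\bigr)e^{-\lambda}D^k$ for all non-adjacent $u\neq v$.
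\item[(c)] Every vertex is at distance at least $k+2$ from $O(ne^{-\lambda}+\ln n)$ vertices.
\end{itemize}
\end{claim}

\begin{proof}
Expose the spheres around $v$ one at a time. If the earlier ones have the stated sizes, then $|\Gamma_i(v)|$ is binomial with mean $(1+O(D^i/n))D|\Gamma_{i-1}(v)|$. By the Chernoff bound, its relative deviation is $O(\sqrt{D^{-i}\ln n})$ with probability $1-n^{-20}$. These errors sum to $O(\lambda/D+\sqrt{\ln n/D})=O(\gamma)$, which gives (a). Given $N_k(v)$, the number of vertices outside $N_{k+1}(v)$ is binomial with mean at most $ne^{-\lambda(1-O(\gamma))}=O(ne^{-\lambda})$, which gives (c).

For (b), run the same search from $v$ in $G_n+uv$. Its layers obey the same estimates. Let $L_0=\{u\}$, and let $L_i$ consist of the vertices of layer $i+1$ whose neighbours in layer $i$ all lie in $L_{i-1}$. Every shortest path from $v$ to $L_i$ starts with the edge $vu$, so $L_k\subset W(u,v)$. Given the first $i$ layers, $|L_i|$ is binomial. Its mean is $(1+O(D^{i+1}/n))D|L_{i-1}|$ for $i<k$, and at least $(1-O(\gamma+\gamma\lambda))e^{-\lambda}D|L_{k-1}|$ for $i=k$. The Chernoff bound and the union bound finish the proof.
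\end{proof}

\begin{claim}\label{cl:good}
Fix $k\geq1$ and let $D^{-1/2}\leq\lambda\leq3\ln n$. With probability $1-O(n^{-10})$ the following hold.
\begin{itemize}
\item[$\mathbf{P1}$] The diameter is at most $k+2$.
\item[$\mathbf{P2}$] If $D^{-1/5}\leq\beta\leq1/4$ and $|X|\leq\beta n/D$, then $|N_1(X)\setminus X|\geq(1-2\beta)D|X|$.
\item[$\mathbf{P3}$] The transition matrix of the simple random walk has all eigenvalues but one of absolute value $O(D^{-1/2})$.
\item[$\mathbf{P4}$] If $\lambda\leq1$ and $d(x,y)\leq k+1$, then at most $\ln^{k+2}n$ edges lie on shortest $x$--$y$ paths.
\end{itemize}
\end{claim}

\begin{proof}
Here $D=n^{\Omega(1)}$. One more step of the search gives $|\Gamma_{k+1}(v)|=\Omega(nD^{-1/2})$. Each remaining vertex has no neighbour in this sphere with probability $e^{-\Omega(\sqrt D)}$, which gives $\mathbf{P1}$.

For $\mathbf{P2}$, it suffices to take $\beta=\max\{D^{-1/5},|X|D/n\}$. The variable $|N_1(X)\setminus X|$ is binomial with mean at least $(1-\beta)D|X|$. So $X$ fails with probability at most $\exp(-D^{3/5}|X|/2)$, and the union bound applies.

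By~\cite[Theorem 5.2]{LR}, for $D\geq\ln n$ the adjacency matrix $A$ satisfies $\|A-\E A\|=O(\sqrt D)$ with probability at least $1-n^{-10}$. All degrees are $(1+o(1))D$. Hence the symmetrically normalised adjacency matrix is within $O(D^{-1/2})$ in norm of a matrix of rank one, and $\mathbf{P3}$ follows from Weyl's inequality.

Finally, let $\lambda\leq1$ and $i\leq k$. The number of neighbours in $\Gamma_i(x)$ of a vertex outside $N_i(x)$ is binomial with mean at most $2$. It exceeds $\ln n$ with probability $n^{-\omega(1)}$. So there are at most $\ln^{k+1}n$ shortest $x$--$y$ paths, which gives $\mathbf{P4}$.
\end{proof}

Call a graph \emph{good} if it satisfies the conclusions of both claims. In a good graph,
\begin{gather}
|N_1(X)|\leq n/10\quad\Longrightarrow\quad |X|\leq2|N_1(X)|/D,\label{eq:exp}\\
|N_i(x)\cap N_i(x')|=O(D^{i-1/5})\quad\text{for }x\neq x',\ i\leq k.\label{eq:overlap}
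\end{gather}
For~\eqref{eq:exp}, apply $\mathbf{P2}$ with $\beta=1/4$ to $X$, or to a subset of size $\lfloor n/(4D)\rfloor$ if $X$ is larger. For~\eqref{eq:overlap}, apply $\mathbf{P2}$ with $\beta=D^{-1/5}$ repeatedly, starting from $\{x,x'\}$, and compare with Claim~\ref{cl:balls}(a).

\section{Proof of Theorem~\ref{th:up}}\label{sc:up}

Let the \emph{landmarks} $x_1,x_2,\ldots$ be independent uniformly random vertices. For each vertex $v$, query $\{v,x_1\},\{v,x_2\},\ldots$ until $M$ of the answers are at most $k$, and let $\tau_v$ be the number of steps taken. Call $\{u,v\}$ \emph{separated} if $|d(u,x_i)-d(v,x_i)|\geq2$ for some $i\leq\min\{\tau_u,\tau_v\}$. Then query every pair that is not separated. A separated pair is a non-edge of every graph consistent with the answers, so the queries reconstruct the input.

Fix a graph satisfying Claim~\ref{cl:balls}. We need a bound $\kappa$ on $1-|W(u,v)|/|N_k(u)|$ for all non-adjacent $u,v$. If $\lambda\leq1$, this quantity is at most $1-e^{-\lambda}+O(\gamma)$. As $\gamma\leq\lambda^{1/4}$, we can take $\kappa=\min\{0.7,O(\lambda^{1/4})\}$. If $\lambda>1$, we may assume that $D^k/(e^\lambda\ln n)$ exceeds a large constant, since otherwise the claimed bound exceeds $n^2$. Then we can take $\kappa=1-e^{-\lambda}/2$. In both cases
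\[
M:=\left\lceil\frac{3\ln n}{\ln(1/\kappa)}\right\rceil=O\left(\frac{e^\lambda\ln n}{\ln(2+1/\lambda)}\right).
\]

If a non-edge $uv$ with $\tau_u\leq\tau_v$ is not separated, then the first $M$ landmarks in $N_k(u)$ all miss $W(u,v)$. This has probability at most $\kappa^M\leq n^{-3}$. So whp the second stage queries only the edges. There are at most $nD=\lambda n^2/D^k$ of them, which is within the claimed bound.

It remains to show that whp $\sum_v\tau_v=(1+o(1))nm$, where $m=Mn/D^k$. We have $\E\tau_v=(1+o(1))m$ and $\E\tau_v^2\leq3m^2$. Also
\[
\sum_{u,v}|N_k(u)\cap N_k(v)|=\sum_w|N_k(w)|^2=o(n^2D^k).
\]
So for all but $o(n^2)$ pairs $u,v$, the disjoint sets $A=N_k(u)\setminus N_k(v)$ and $B=N_k(v)\setminus N_k(u)$ have size $(1+o(1))D^k$. Let $\tau_A\geq\tau_u$ and $\tau_B\geq\tau_v$ be the indices of the $M$-th landmarks in $A$ and in $B$. Let the landmarks arrive according to a Poisson process of rate one. The arrival times of these two landmarks are independent and have means $\E\tau_A$ and $\E\tau_B$. Their product has mean at least $\E[\tau_A\tau_B]$. Hence $\E[\tau_u\tau_v]\leq(1+o(1))m^2$, and Chebyshev's inequality applies. By averaging, we may finally fix the landmarks.\qed

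\section{Proof of Theorem~\ref{th:below}}\label{sc:below}

We use the following lower bound for group testing, in which all parameters may depend on $n$. Let $|U|\leq n^2$, let $X\subset U$ contain each element independently with probability $\rho$, and let $N:=\rho|U|\to\infty$. Let $\mathcal T$ be a list of at most $n^3$ subsets of $U$ of size at most $s$, any two of which share at most $s/\Delta$ elements. A \emph{procedure} makes finitely many steps, each determined by the earlier outcomes. A step is either a \emph{test}, which tells whether a new member of $\mathcal T$ meets $X$, or a \emph{hint}, which tells the value of some function of $X$.

\begin{lemma}\label{lm:gt}
Suppose that a procedure always makes at most $q$ tests and never tests a set with two or more elements of $X$. Suppose also that the entropies of its first, second, \ldots\ hints sum to $o(N)$. Let $K\geq\ln n$, let $L\geq1$ be an integer, put $R=(2K^2)^L$, and assume that
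\begin{equation}\label{eq:hyp}
R^6\leq\Delta\leq1/\rho,\qquad \rho s\leq1,\qquad L+q/N=o(K),\qquad \rho sq\leq LN/100 .
\end{equation}
Then, for large $n$, the outcomes determine $X$ with probability at most $1/10$.
\end{lemma}

We prove the lemma in Section~\ref{sc:gt}, and first deduce the theorem. Put
\[
\Lambda=\frac{\ln n}{\lambda},\quad \delta=\Lambda^{-2k-7},\quad K=\Lambda^{2k+9},\quad \Delta=D^{1/6},\quad L=\left\lfloor\frac{\ln\Delta}{6\ln(2K^2)}\right\rfloor .
\]
If $L=0$, then $\ln n/\ln\Lambda=O(1)$ and the theorem follows from~\eqref{eq:KZ}. So assume $L\geq1$. Then $L=\Theta(\ln n/\ln\Lambda)$ and $K\leq D^{1/72}$, so Claim~\ref{cl:good} applies. Fix an algorithm that makes at most $q_0=cLn^2/D^k\leq nD\Lambda$ queries, where $c=c(k)$ is small.

\emph{Hide} each edge of $G_n$ independently with probability $\delta$. Let $X$ be the set of hidden edges, and let $G_0=G_n-X\sim G(n,(1-\delta)p)$. Whp $G_0$ is good. Given $G_0$, the set $X$ is a binomial random subset of the set $U$ of non-edges of $G_0$, with $\rho=(1+o(1))\delta p$. For good $G_0$ we have $N=(1+o(1))\delta nD/2$.

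\paragraph{Hints.}
Call a query $\{x,y\}$ \emph{irregular} if $d(x,y)>k+2$, or if $d(x,y)\leq k+1$ and at least two hidden edges lie on shortest $x$--$y$ paths in $G_n$. Its hint is $d(x,y)$ if it is irregular, and $0$ otherwise. The $j$-th query is a function of $G_n$ alone. So by $\mathbf{P1}$ and $\mathbf{P4}$ it is irregular with probability $O(\delta^2\ln^{2k+4}n)$, and its hint has entropy $O(\delta^2\ln^{2k+5}n)$. The sum of these entropies is $O(nD\delta^2\Lambda^{2k+6})=o(\delta nD)$. Conditioning does not increase entropy on average. By Markov's inequality, whp $G_0$ is such that the sum is $o(N)$ given $G_0$. Fix such a good $G_0$.

\paragraph{Tests.}
For each pair $\{x,y\}$ and each $\ell\in[k+1]$, put in $\mathcal T$ the set
\[
T_\ell(x,y)=\{e\in U:\ d_{G_0+e}(x,y)=\ell<d_{G_0}(x,y)\}.
\]
To answer a regular query, test $T_1(x,y),T_2(x,y),\ldots$ until one of them is positive. Let $d=d_{G_n}(x,y)$. The sets with $\ell<d$ miss $X$. If $d=k+2$ or $d=d_{G_0}(x,y)$, all tests are negative and $d=\min\{d_{G_0}(x,y),k+2\}$. Otherwise all shortest paths use the same single hidden edge, and it is the only element of $X$ in $T_d(x,y)$. So the algorithm can be simulated by a procedure with at most $q=(k+1)q_0$ tests, none of which has two elements of $X$.

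The set $T_\ell(x,y)$ is covered by the products $N_i(x)\times N_j(y)$ with $i+j=\ell-1$, where the balls are taken in $G_0$. So its size is at most $s:=2(k+1)D^k$, and it is $O(D^{k-1})$ if $\ell\leq k$. Consider two products $N_i(x)\times N_{k-i}(y)$ and $N_{i'}(x')\times N_{k-i'}(y')$ with $(x,y)\neq(x',y')$. They share $O(D^{k-1})$ pairs if $i\neq i'$, and $O(D^{k-1/5})$ pairs if $i=i'$, by~\eqref{eq:overlap}. Hence two members of $\mathcal T$ share at most $s/\Delta$ elements.

Finally, $R^6\leq\Delta$ by the choice of $L$. Also $\rho\leq p\leq1/D$, $\rho s=O(\delta\lambda)$, $q/N=O(\Lambda/\delta)=o(K)$ and $\rho sq=O(cLN)$. So~\eqref{eq:hyp} holds when $c$ is small. If the algorithm succeeds, then the outcomes determine $X$. By Lemma~\ref{lm:gt}, this has probability at most $1/10+o(1)$.\qed

\subsection{Proof of Lemma~\ref{lm:gt}}\label{sc:gt}

We add a third kind of step. A \emph{probe} of $e\in U$ tells whether $e\in X$, and every element is probed exactly once. Let $a(e)$ be the number of positive tests containing $e$ that are made before $e$ is probed. The rules are as follows.
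\begin{itemize}
\item As soon as $a(e)$ reaches $L$, we probe $e$, before the next test or hint.
\item We skip any test whose set contains an element already found in $X$ by a probe, since its outcome is known.
\item When the original procedure has ended, we probe all the remaining elements.
\end{itemize}
A positive test now contains exactly one element of $X$, which has not yet been probed. Call the test \emph{open} until that element is probed. The number $m$ of positive tests is at most $L|X|$.

For a test or a probe, let $\pi$ be the conditional probability of a positive outcome given all earlier outcomes. Write $\pi_e$ for this probability at the probe of $e$. A probe is \emph{calm} if $\pi\leq\rho R^2$; note that $L\rho R^2=o(1)$. Each positive test $T$ has a \emph{hazard} $h(T)$, initially $0$. The test is \emph{active} while it is open and $h(T)\leq\ln K$. A calm negative probe of an element of an active test $T$ adds $\ln\frac1{1-\pi}$ to $h(T)$. Thus $h(T)\leq\ln(2K)$.

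Each $e\in U$ has a \emph{weight} $w(e)$, initially $\rho$. Until $e$ is probed, the weight changes in two ways.
\begin{enumerate}
\item A test containing $e$ multiplies $w(e)$ by $1/\max\{\pi,1/K\}$ if it is positive, and by $0$ otherwise.
\item A calm probe of an element $f\neq e$ that shares an active test with $e$ multiplies $w(e)$ by $1/(1-\pi)$ if it is negative, and by $0$ otherwise.
\end{enumerate}
From the probe of $e$ onwards, $w(e)$ is frozen. Put $w^*(e)=w(e)/\pi_e$ for $e\in X$, and $w^*(e)=0$ for $e\notin X$. All factors have conditional mean at most $1$. So $w(e)$ is a supermartingale, and it remains one if $w^*(e)$ is taken as its value from the probe onwards. Also $w(e)\leq\rho K^L(2K)^L=\rho R$. The weight of an element of $X$ is never multiplied by $0$.

\begin{claim}\label{cl:heavy}
The expected number of $e\in X$ with $w^*(e)<1/2$ is $o(N)$.
\end{claim}

\begin{proof}
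The outcomes of the extended procedure determine $X$. So their conditional entropies sum to the entropy of $X$, which is at least $N\ln(1/\rho)+(1-\rho)N$. A test or a probe has conditional entropy at most $\pi\ln(1/\pi)+\pi$. The expected sum of $\pi$ is $\E m$ over the tests and $N$ over the probes. Replacing $\ln(1/\pi)$ by $\ln(1/\max\{\pi,1/K\})$ loses at most $1/K$ per test in expectation, so $o(N)$ in total. Therefore
\begin{equation}\label{eq:ent}
\E\left[\sum_{\text{positive tests}}\ln\frac1{\max\{\pi,1/K\}}+\sum_{e\in X}\ln\frac1{\pi_e}\right]\geq N\ln\frac1\rho-\E m-o(N).
\end{equation}

The hazards make up for the term $\E m$. Say that a positive test $T$ is \emph{closed calmly} if its element of $X$ is found by a calm probe while $T$ is active. Condition on the history up to the test $T$. Each calm probe in $T$ made while $T$ is active closes it with probability $\pi$. It also adds $(1-\pi)\ln\frac1{1-\pi}\geq(1-\rho R^2)\pi$ to $h(T)$ in expectation. Hence
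\[
\E h(T)\geq(1-\rho R^2)\,\PP(T\text{ is closed calmly}).
\]
The process that equals $e^{h(T)}$ until $T$ is closed calmly, and $0$ afterwards, is a martingale. So $\PP(h(T)>\ln K)\leq1/K$. Let $X'$ be the set of elements of $X$ whose probes are not calm. A test that is not closed calmly has $h(T)>\ln K$ or contains an element of $X'$. Since $\E m\leq LN$, we get
\begin{equation}\label{eq:haz}
\E\sum_Th(T)\geq\E m-L\,\E|X'|-o(N).
\end{equation}

For $e\in X$, the logarithms of the factors of the second kind sum to at least $\sum_{T\ni e}h(T)-o(1)$. Indeed, the only discrepancy comes from calm probes that lie in two of the at most $L$ positive tests containing $e$. It is at most $L^2(s/\Delta)\cdot2\rho R^2=o(1)$. Every positive test contains exactly one element of $X$, so~\eqref{eq:ent} and~\eqref{eq:haz} give
\[
\E\sum_{e\in X}\ln w^*(e)\geq-L\,\E|X'|-o(N).
\]
On the other hand, $\E\sum_{e\in X}w^*(e)\leq N=\E|X|$. With $\psi(x)=x-1-\ln x\geq0$, we obtain
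\[
\E\sum_{e\in X}\psi(w^*(e))\leq L\,\E|X'|+o(N).
\]
Every $e\in X'$ has $w^*(e)\leq1/R$, and so $\psi(w^*(e))\geq\ln R-1\geq2L$. Thus $L\,\E|X'|$ is at most half of the left-hand side, which is therefore $o(N)$. The claim follows.
\end{proof}

\begin{claim}\label{cl:spread}
With probability $1-n^{-\omega(1)}$, every $T\in\mathcal T$ satisfies $\sum_{e\in T}w(e)\leq2\rho s$ until it is tested.
\end{claim}

\begin{proof}
Let $Y_t$ be this sum after $t$ steps, stopped just before $T$ is tested. It is a supermartingale with $Y_0\leq\rho s$. Let $\xi_t=Y_t-Y_{t-1}$. A probed element lies in at most $L$ active tests, so each step changes at most $Ls/\Delta$ weights in $T$. Hence $|\xi_t|\leq\rho sLR/\Delta$. A weight never decreases except when it drops to $0$, so $\sum_t|\xi_t|\leq2\rho sR$.

Put $\vartheta=\ln^2n/(\rho s)$. Since $\Delta\geq R^6$ and $R\geq\max\{L,\ln^2n\}$, we have $\vartheta|\xi_t|\leq1/2$ and $\vartheta^2\sum_t\xi_t^2\leq1$. So $\prod_{j\leq t}(1+\vartheta\xi_j)$ is a non-negative supermartingale, and it is at least $\exp(\vartheta(Y_t-Y_0)-1)$. By the maximal inequality, $\PP(\max_tY_t>2\rho s)\leq\exp(1-\ln^2n)$. Take the union bound over $\mathcal T$.
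\end{proof}

Just before a test containing an unprobed element $e$, the conditional mean of $w^*(e)$ is at most the current weight $w(e)$. Sum this over the tests, and use Claim~\ref{cl:spread} together with $w\leq\rho R$ and $R\leq n$. We get
\[
\E\sum_ea(e)w^*(e)\leq3\rho sq .
\]
So the expected number of $e\in X$ with $a(e)=L$ and $w^*(e)\geq1/2$ is at most $6\rho sq/L\leq0.06N$. Whp $|X|\geq0.9N$. By Claim~\ref{cl:heavy} and Markov's inequality, with probability at least $9/10$ some $e\in X$ has $a(e)<L$ and $w^*(e)\geq1/2$. This element is probed after the original procedure has ended, and $\pi_e=w(e)/w^*(e)\leq2\rho R<1$. Hence the original outcomes do not determine $X$.\qed

\section{Proof of Theorem~\ref{th:above}}\label{sc:above}

For bounded $\lambda$ the theorem follows from~\eqref{eq:KZ}, so we assume that $\lambda$ exceeds a large constant. Implicit constants in this section depend only on $k$. Choose a small constant $\alpha>0$, then a much smaller constant $c_1>0$, and put
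\[
\theta=c_1\eta,\qquad\zeta=\theta^{2k+2}.
\]
The lower bound on $\lambda$ and the constant $c$ are chosen after $c_1$. Note that $\theta=\Omega(1/\ln n)$, while $D=n^{\Omega(1)}$. Fix an algorithm that makes at most $q$ queries, where $q$ is the bound in the theorem.

Let $\cC_t$ be the set of ordered pairs $(u,v)$ that are \emph{covered} by the first $t$ queries. This means that one of these queries, written as $\{x,y\}$ in either order, has
\[
d(x,u)+1+d(v,y)<d(x,y).
\]
Equivalently, adding the edge $uv$ changes one of the first $t$ answers. The set $\cC_t$ is symmetric, and we write $\cC_t(u)$ for its row at $u$. If the algorithm succeeds, then $\cC_q$ contains every non-edge.

A query is \emph{far} if its answer is $k+2$. The \emph{blocks} of any query $\{x,y\}$ with $x<y$ are the sets $\Gamma_i(x)\times\Gamma_{k-i}(y)$ for $0\leq i\leq k$. We write $(t,i)$ for block $i$ of query $t$. In a good graph, a block has $(1+o(\theta))D^k$ pairs and a query covers $O(D^k)$ pairs. It covers only $O(D^{k-1})$ pairs if it is not far, and only $O(D^{k-1})$ pairs outside its blocks and their transposes if it is.

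\begin{lemma}\label{lm:spec}
Let $G$ be good, let $Y\subset[n]^2$ have at most $2\theta n$ elements in each row and column, and let $f\geq20\theta$. Then $O(|Y|/(f^2D^k))$ triples $(x,y,i)$ satisfy $|Y\cap(\Gamma_i(x)\times\Gamma_{k-i}(y))|\geq fD^k$.
\end{lemma}

The \emph{closure} of $S\subset[n]$ is the smallest tuple of sets $(B_0,\ldots,B_k)$ with $S\subset B_0$ that obeys two rules for $0\leq i<k$:
\begin{itemize}
\item[(down)] all neighbours of a vertex of $B_{i+1}$ lie in $B_i$;
\item[(up)] a vertex with more than $\theta D$ neighbours in $B_i$ lies in $B_{i+1}$.
\end{itemize}
The closure is monotone in $S$. Counting walks of length $i$ by induction shows that, in a good graph,
\begin{equation}\label{eq:dich}
\Gamma_i(x)\subset B_0\ \text{ if }x\in B_i,\qquad |\Gamma_i(x)\cap B_0|=O(\theta D^i)\ \text{ if }x\notin B_i .
\end{equation}

\begin{lemma}\label{lm:clos}
If $G$ is good and $|S|\leq2\theta^{2k+1}n$, then $|B_0|\leq\theta n/2$.
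\end{lemma}

We now define the measure of progress. Let $Z_0=\varnothing$. Let $(B_0^t,\ldots,B_k^t)$ be the closure of the set of vertices whose rows in $Z_t$ have more than $\theta n/2$ elements. Obtain $Z_t$ from $Z_{t-1}$ by adding the pairs of $\cC_t\setminus\cC_{t-1}$ that have both ends outside $B_0^{t-1}$. Then every pair of $\cC_t$ lies in $Z_t$ or has an end in $B_0^t$. In a good graph, every row of $Z_t$ has at most $\theta n/2+O(D^k)\leq\theta n$ elements.

Call step $t$ \emph{early} if $|Z_{t-1}|\leq\zeta n^2$. For an early step in a good graph, Lemma~\ref{lm:clos} gives $|B_0^{t-1}|\leq\theta n/2$, and hence
\begin{equation}\label{eq:light}
|\cC_{t-1}(u)|\leq\theta n\qquad\text{for all }u\notin B_0^{t-1}.
\end{equation}
A pair in block $(t,i)$ is \emph{fresh} if it is not in $\cC_{t-1}$ and has both ends outside $B_0^{t-1}$. Let $\varphi(t,i)D^k$ be the number of fresh pairs.

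\begin{lemma}\label{lm:switch}
Let $G$ be good, and let step $t$ be early and far. For each $i$, there is a family $\mathcal S$ of sets of fresh pairs of block $(t,i)$ with
\[
\sum_{S\in\mathcal S}p^{|S|}\geq\tfrac12\exp\bigl((\varphi(t,i)-O(\theta))\lambda\bigr)
\]
and the following property. For $S\in\mathcal S$, the graph $G+S$ gives the same first $t-1$ answers as $G$, and $\cC_{t-1}(G+S)$ consists of $\cC_{t-1}(G)$ and $O(\theta D^k)$ further pairs.
\end{lemma}

The three lemmas are proved in Sections~\ref{sc:spec}--\ref{sc:switch}. We first complete the proof of the theorem.

Suppose that $G$ is good and that the algorithm succeeds. If $|Z_q|\leq\zeta n^2$, then Lemma~\ref{lm:clos} gives $|\cC_q|\leq(\zeta+\theta)n^2$, which is less than the number of non-edges. So the last early step $\tau$ has $\zeta n^2<|Z_\tau|\leq2\zeta n^2$. Moreover,
\begin{equation}\label{eq:Z}
|Z_\tau|\leq O(qD^{k-1})+2D^k\sum\varphi(t,i),
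\end{equation}
where the sum is over the blocks of early far queries. Such a block has
\[
\text{type I if }\varphi\geq1-\eta/2,\qquad\text{type II if }\alpha\leq\varphi<1-\eta/2,\qquad\text{type III if }0<\varphi<\alpha .
\]
If $\varphi>0$, then by~\eqref{eq:dich} only $O(\theta D^k)$ pairs of the block have an end in $B_0^{t-1}$. So
\begin{equation}\label{eq:old}
\text{at least $(1-\varphi-O(\theta))D^k$ pairs of the block lie in $\cC_{t-1}$ and have no end in $B_0^{t-1}$.}
\end{equation}
All these pairs lie in $Z_{t-1}$. Thus a block of type III has at least $D^k/2$ pairs in $Z_\tau$. By Lemma~\ref{lm:spec} there are $O(\zeta n^2/D^k)$ such blocks. As $\alpha$ is small, they contribute at most $\zeta n^2/4$ to~\eqref{eq:Z}.

Let $J_1$ and $J_2$ be the numbers of blocks of types I and II in $G_n$, taken to be $0$ if $G_n$ is not good. Fix $(t,i)$. We claim that the map $(G,S)\mapsto G+S$ from Lemma~\ref{lm:switch} is injective. The first $t-1$ answers for $G+S$ determine the $t$-th query $\{x,y\}$. As this query is far in $G$, every end of a pair in $S$ is at distance at least $i$ from $x$ and at least $k-i$ from $y$. So $\Gamma_i(x)$ and $\Gamma_{k-i}(y)$ are the same in $G$ and in $G+S$. They are not joined by any edge of $G$, so $S$ is the set of edges of $G+S$ between them. This proves injectivity. Also $\PP(G_n=G+S)\geq p^{|S|}\PP(G_n=G)$.

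It follows that $G_n$ is good and $(t,i)$ has type I with probability at most $2e^{-(1-\eta)\lambda}$. So
\[
\E J_1\leq2(k+1)qe^{-(1-\eta)\lambda}.
\]

For type II we also use where the images lie. For any graph, let $Y$ be the set of pairs $(u,v)$ such that, for some $t$, we have $(u,v)\in\cC_t$ and $|\cC_t(u)|,|\cC_t(v)|\leq2\theta n$. Each row and column of $Y$ has at most $2\theta n$ elements. Call a block \emph{suspicious} if it has at least $\eta D^k/4$ pairs in $Y$. By Lemma~\ref{lm:spec}, a good graph has $O(\theta n^2/(\eta^2D^k))=O(\lambda n^2/D^k)$ suspicious blocks. Graphs that are not good add $o(1)$ to the expected number.

If $(t,i)$ has type II in $G$, then it is suspicious in every image $G+S$. This follows from~\eqref{eq:old}, \eqref{eq:light} and the last assertion of Lemma~\ref{lm:switch}. Hence
\[
\PP(G_n\text{ is good and }(t,i)\text{ has type II})\leq2e^{-\alpha\lambda/2}\,\PP((t,i)\text{ is suspicious}),
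\]
and so $\E J_2=O(\lambda e^{-\alpha\lambda/2}n^2/D^k)$.

Recall that $\zeta\geq(c_1/\lambda)^{2k+2}$. For large $\lambda$ and small $c$, we therefore have $3D^k\,\E(J_1+J_2)\leq\zeta n^2/10$, and the term $O(qD^{k-1})$ in~\eqref{eq:Z} is at most $\zeta n^2/4$. By~\eqref{eq:Z}, success on a good graph requires $3D^k(J_1+J_2)\geq\zeta n^2/2$. By Markov's inequality, the algorithm succeeds with probability at most $1/5+o(1)$.\qed

\subsection{Proof of Lemma~\ref{lm:spec}}\label{sc:spec}

Let $P$ be the transition matrix of the simple random walk. Let every row of $\Pi$ be the stationary distribution, whose entries are $(1+o(1))/n$. By $\mathbf{P3}$ and near-regularity, $E_i:=P^i-\Pi$ has norm $O(D^{-i/2})$. View $Y$ as a $0/1$ matrix and put $j=k-i$. Since $P^i(x,u)\geq(1-o(1))D^{-i}$ for $u\in\Gamma_i(x)$, every triple that we count has $(P^iY(P^j)^{\top})_{xy}\geq(1-o(1))f$. Now
\[
P^iY(P^j)^{\top}=E_iYE_j^{\top}+\Pi Y(P^j)^{\top}+P^iY\Pi^{\top}-\Pi Y\Pi^{\top}.
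\]
The second and third matrices have entries at most $3\theta$, and $\Pi Y\Pi^{\top}$ is non-negative. So $(E_iYE_j^{\top})_{xy}\geq f/2$. The squares of the entries of $E_iYE_j^{\top}$ sum to at most $\|E_i\|^2\|E_j\|^2|Y|=O(|Y|/D^k)$, and the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lm:clos}}

Build the closure in rounds. Each round applies (up) to one vertex and then applies (down) exhaustively. Let $U_0=S$, and for $i\geq1$ let $U_i$ be the set of vertices put into $B_i$ by (up) so far. Put $\sigma_i=D^i|U_i|$ and $\sigma=\sum_i\sigma_i$. Every vertex of $B_i\setminus U_i$ has a neighbour in $B_{i+1}$, so $D^i|B_i|\leq2\sigma$.

Let $\sigma^*=4(k+1)\theta^{k+1}n$. Initially $\sigma\leq\sigma^*$, and a round adds at most $D^k\leq\sigma^*$. We show that $\sigma\leq2\sigma^*$ implies $\sigma\leq\sigma^*$. It then follows that $\sigma\leq\sigma^*$ throughout, and so $|B_0|\leq2\sigma^*\leq\theta n/2$.

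If $\sigma\leq2\sigma^*$, then $|B_{i+1}|\leq\beta n/D$ with $\beta=16(k+1)\theta^{k+1}$. List the neighbours of the vertices of $B_{i+1}$, taking these vertices in their order of insertion. By $\mathbf{P2}$ and the degree bound, at most $3\beta D|B_{i+1}|$ entries of the list repeat an earlier entry. When $x\in U_{i+1}$ was inserted, more than $\theta D$ of its neighbours were already in $B_i$. Each of them is a repeated entry or the first occurrence of a vertex of $U_i$. Hence
\[
\theta D|U_{i+1}|\leq|U_i|+3\beta D|B_{i+1}|,\qquad\text{so}\qquad\theta\sigma_{i+1}\leq\sigma_i+6\beta\sigma .
\]
Iterating gives $\sigma\leq(k+1)\theta^{-k}(\sigma_0+6k\beta\sigma)$. As $\beta\theta^{-k}=O(\theta)$ is small, $\sigma\leq2(k+1)\theta^{-k}\sigma_0\leq\sigma^*$.\qed

\subsection{Proof of Lemma~\ref{lm:switch}}\label{sc:switch}

Let $\mathcal S$ consist of all sets $S$ of at most $3\lambda$ fresh pairs of the block such that $G+S$ gives the same first $t-1$ answers as $G$. Take $S\in\mathcal S$, and let $V(S)$ be the set of ends of its pairs. Adding $S$ does not increase distances, so $\cC_{t-1}(G)\subset\cC_{t-1}(G+S)$. Below, $d$, $N_r$ and $\cC_{t-1}$ refer to $G$.

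Suppose that $(u,w)$ is covered in $G+S$ but not in $G$. Then, for some earlier query $\{x',y'\}$, there are paths in $G+S$ from $x'$ to $u$ and from $w$ to $y'$ whose lengths sum to at most $d(x',y')-2\leq k$. At least one of them uses $S$. If both do, then $d(u,V(S))+d(w,V(S))\leq k-2$, which allows $O(\lambda^2D^{k-2})$ pairs.

Otherwise, up to transposing $(u,w)$, only the first path uses $S$. Let its first edge from $S$ start at $a$, and let its last edge from $S$ end at $b$. Let $r\geq1$ be the length of its part from $a$ to $b$, and $\ell$ the length of its part from $b$ to $u$. Then $u\in N_\ell(b)$ and
\[
d(x',a)+r+\ell+1+d(w,y')<d(x',y').
\]
This shows that $N_{r+\ell}(w)\subset\cC_{t-1}(a)$. By~\eqref{eq:light} and repeated use of~\eqref{eq:exp}, at most $(2/D)^{r+\ell}\theta n$ vertices $w$ have this property. So each choice of $a,b,r,\ell$ allows $O(\theta n/D^r)$ pairs $(u,w)$. There are $O(\lambda)$ choices with $r=1$, since then $ab\in S$, and $O(\lambda^2)$ choices in all. As $\lambda n/D=D^k$, the total number of newly covered pairs is $O(\theta D^k)$.

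If $|S|+1\leq3\lambda$, we can extend $S$ within $\mathcal S$ by any other fresh pair that is not covered in $G+S$. So there are at least $(\varphi(t,i)-O(\theta))D^k=:\mu/p$ extensions, where $\mu=(\varphi(t,i)-O(\theta))\lambda\leq1.1\lambda$. If $\mu\leq0$, the empty set already gives the required sum. Otherwise $\mathcal S$ has at least $(\mu/p)^h/h!$ members of each size $h\leq3\lambda$, and
\[
\sum_{S\in\mathcal S}p^{|S|}\geq\sum_{h\leq3\lambda}\frac{\mu^h}{h!}\geq\frac{e^{\mu}}2
\]
by Markov's inequality for the Poisson distribution.\qed

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:cert}}\label{sc:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $1\leq\lambda\leq3\ln n$ we have
\begin{equation}\label{eq:prev}
\text{whp $O(n^2/D^{k-1})$ queries suffice.}
\end{equation}
This is trivial for $k=1$, and for $k\geq2$ it is Theorem~\ref{th:up} with $k-1$ in place of $k$. All upper bounds follow from Theorem~\ref{th:up} and~\eqref{eq:prev}.

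Theorem~\ref{th:above} with $\eta=1/\lambda$ gives the lower bound in (iii). With $\eta=\varepsilon/(1+\varepsilon)$ it gives
\begin{equation}\label{eq:plateau}
Q=\Omega(n^2/D^{k-1})\qquad\text{for }(1+\varepsilon)\ln D\leq\lambda_k\leq3\ln n .
\end{equation}
The case $k=1$ of~\eqref{eq:plateau} proves the last assertion of the theorem, as all pairs are needed when $\lambda_1\geq3\ln n$~\cite{KZ}.

If $\lambda\leq3\ln n/D$, then (i) and (ii) claim that $Q=\Omega(n^2/D^k)$, which is~\eqref{eq:plateau} for $k+1$. If $3\ln n/D\leq\lambda\leq1$, we use Theorem~\ref{th:below}. The ratio $\ln(\lambda^{-1}\ln n)/\ln(2+1/\lambda)$ is $O(\ln\ln n)$, and it is $O(1)$ when $\lambda\leq(\ln n)^{-\varepsilon}$.

Finally, let $\lambda=\Theta(1)$. With $q$ queries, an algorithm reconstructs at most $(k+2)^q$ graphs of diameter at most $k+2$. Whp $G_n$ has diameter at most $k+2$ and at least $nD/3$ edges, and each such graph has probability at most $p^{nD/3}$. So $Q=\Omega(nD\ln n)=\Omega(n^2D^{-k}\ln n)$.
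\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cert}]
Assume that $G_n$ is good. By Claim~\ref{cl:balls}(c), it has $O(n^2e^{-\lambda}+n\ln n)$ far pairs, that is, pairs at distance $k+2$.

If $c>k/(k+1)$, then $D^ke^{-\lambda}=o(1)$, so all far pairs together cover $o(n^2)$ pairs. Any other query covers $O(D^{k-1})$ pairs, which gives the lower bound. The upper bound is~\eqref{eq:prev}.

Now let $c<k/(k+1)$. By Claim~\ref{cl:balls}(b), each non-edge $uv$ is covered by at least $e^{-\lambda}D^k/2$ far pairs, namely $\{x,v\}$ with $x\in W(u,v)$. Keep each far pair independently with probability $6e^\lambda D^{-k}\ln n$. With positive probability we keep $O(n^2D^{-k}\ln n)=O(nD)$ pairs that cover every non-edge. Add all the edges as queries. A graph with the same answers contains $G_n$, and any further edge would shorten a queried distance. So $\mathrm{cert}(G_n)=O(nD)$.

Conversely, deleting any edge must change some answer. The edge then lies on every shortest path between that queried pair, so one query serves at most $k+2$ edges. Hence $\mathrm{cert}(G_n)=\Omega(nD)$.
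\end{proof}

\section{Open questions}\label{sc:open}

We have not found the order of $Q$ throughout the windows~\eqref{eq:window}. For $\lambda\leq1$ we expect Theorem~\ref{th:up} to be tight. The factor $\ln\ln n$ in Theorem~\ref{th:main}(ii) arises because our proof hides only a polylogarithmically small fraction of the edges. For large $\lambda$, however, Theorem~\ref{th:up} is not tight. An algorithm can use the edges it has found to avoid useless queries.

\begin{claim}\label{cl:boot}
If $k=1$ and $1\leq\lambda\leq\ln D$, then $Q=O\left(\frac{n^2}{D}\cdot\frac{e^\lambda\ln n}{\lambda}\right)$.
\end{claim}

\begin{proof}
Put $y=\lceil8e^\lambda p^{-1}\ln n\rceil$ and $y_v=\min\{v-1,y\}$. Process $v=1,\ldots,n$ in turn, so that all edges meeting $[v-1]$ are known when we reach $v$. First query $\{x,v\}$ for each $x\leq y_v$ that has no common neighbour with $v$ in $[v-1]$. An answer of at least $3$ shows that no neighbour of $x$ is adjacent to $v$. Then query $\{v,w\}$ for every $w>v$ not excluded in this way.

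The expected number of queries of the first kind is at most $y\sum_{v\geq2}(1-p^2)^{v-2}\leq yn/\lambda$. For the second kind, fix a non-adjacent pair $v<w$ and expose the neighbours of $v$. With probability $1-O(n^{-10})$ we have $(1-p)^{\deg v}\geq e^{-\lambda}/2$. Then each non-neighbour $x\leq y_v$ of $v$ excludes $w$ with probability at least $pe^{-\lambda}/2$, independently of the others. So $w$ survives with probability at most $\exp(-y_vpe^{-\lambda}/4)+O(n^{-10})$. The expected number of queries of the second kind is therefore $O(nD+ne^\lambda/p)=O(n^2e^\lambda/D)$. Markov's inequality completes the proof.
\end{proof}

Is $Q=\Theta\bigl(n^2D^{-k}e^\lambda\lambda^{-1}\ln n\bigr)$ for every fixed $k$ and all $1\leq\lambda\leq(1-\varepsilon)\ln D$?

Our lower bounds require $k$ to be fixed. For growing diameter and $D^{-1+\varepsilon}\leq\lambda\leq D^{-\varepsilon}$, it would be interesting to know whether the bound $O(kn^2/D^k)$ from Theorem~\ref{th:up} has the right dependence on $k$.

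\end{document}
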